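\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An elementary proof of the exponential growth\\
of random infinite Fibonacci sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_0=1$, and let each later $X_n$ be the sum of all its predecessors, taken
with fresh independent random signs. Goldsheid and Zeitouni proved that
$n^{-1}\log|X_n|$ converges almost surely to a positive constant. We give a short
proof of their theorem which needs only the law of large numbers and the
Borel--Cantelli lemma. The proof also expresses the constant as a limit of finite
averages, with an explicit error bound.
\end{abstract}

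\section{Introduction}

Let $\epsilon_{n,i}$, $n,i\ge0$, be independent random variables, uniform on
$\{-1,1\}$, and define
\begin{equation}\label{eq-rec}
  X_0=1,\qquad X_{n+1}=\sum_{i=0}^n\epsilon_{n,i}X_{n-i}.
\end{equation}
Recursions of this type describe the columns of the inverse of a random triangular
matrix. For Gaussian entries, Viswanath and Trefethen \cite{VT} found the
exponential rate of growth by an exact computation, and they asked what happens
for random signs; see also \cite{ET}. Viswanath \cite{V} treated the analogue of
\eqref{eq-rec} in which only the last two terms are kept, where Furstenberg's
theory of products of random matrices is available.

The question for the full recursion was settled by Goldsheid and Zeitouni
\cite{GZ}. To state their result, put
$\hat X_n=(X_n,X_{n-1},\ldots,X_0,0,\ldots)$.

\begin{theorem}[\cite{GZ}]\label{thm-main}
There is a non-random $\gamma>0$ such that, with probability one,
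\begin{equation}\label{eq-main}
  \lim_{n\to\infty}\frac1n\log|X_n|
  =\lim_{n\to\infty}\frac1n\log\|\hat X_n\|_2=\gamma.
\end{equation}
\end{theorem}

The proof in \cite{GZ}, the only earlier one we know of, realizes \eqref{eq-rec}
as a product of random operators on a weighted Hilbert space and applies the
multiplicative ergodic theory of Ruelle \cite{Ru} and Goldsheid--Margulis
\cite{GM}. It then compares the weighted norm with the $\ell_2$ norm, shows by
the Littlewood--Offord lemma \cite{Er} that $\hat X_0$ avoids the subspace of
slow growth, and reaches the single coordinate $X_n$ by repeated use of the
S\'ark\"ozy--Szemer\'edi theorem \cite{SS}. The purpose of this note is to prove
Theorem~\ref{thm-main} without any of these tools, and without the subadditive
ergodic theorem.

\begin{remark}
Let $h_d$ be the expected logarithm of the largest absolute entry of $T^{-1}$,
where $T$ is a $d\times d$ lower triangular matrix with ones on the diagonal and
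independent random signs below it. The proof shows that
\begin{equation}\label{eq-rate}
  \Big|\gamma-\frac{h_d}{d}\Big|\le\delta_d:=\frac{32\log d+3}{d}
  \qquad\text{for all } d\ge1.
\end{equation}
\end{remark}

\begin{remark}
In \cite{GZ}, $\gamma$ arises as a top Lyapunov exponent. This description is not
needed for Theorem~\ref{thm-main}, and we recover it in the appendix. The paper
\cite{GZ} also has partial results for other laws of the coefficients, which we
do not discuss.
\end{remark}

\subsection{Notation and conventions}

We relabel the signs as $\eta_{n,j}=\epsilon_{n-1,n-1-j}$, so that
\[
  X_n=\sum_{j=0}^{n-1}\eta_{n,j}X_j,\qquad n\ge1,
\]
and write $\F_n=\sigma(\eta_{i,j}:0\le j<i\le n)$. Set
\[
  M_n=\max_{0\le j\le n}|X_j|,\qquad S_n=\sum_{j=0}^n|X_j|.
\]
Both sequences are nondecreasing. Since $|X_{n+1}|\le S_n$, we have
\begin{equation}\label{eq-norms}
  1\le M_n\le\|\hat X_n\|_2\le S_n\le2^n.
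\end{equation}
Logarithms are natural, and $q=15/16$ throughout.

We use the strong law of large numbers in the following form
\cite[Theorem 5.1.2]{Ch}: if $Z_0,Z_1,\ldots$ are centered, uncorrelated and
uniformly bounded, then $r^{-1}\sum_{i<r}Z_i\to0$ a.s. (Along the squares this
follows from Chebyshev's inequality and the Borel--Cantelli lemma, and
boundedness fills the gaps.)

\subsection{An overview of the proof}

In any two steps, $M_n$ doubles with probability at least $1/8$. So a stretch of
$2k$ steps typically creates a number of order $k$ of terms $|X_j|$, each at
least twice the previous one. The signed sums of such terms are far apart, and
this gives an exponentially small anti-concentration bound
(Section~\ref{sec-small}).

The next $d$ terms of the sequence form a vector $G\xi$. Here $G$ is the inverse
of a triangular sign matrix and is independent of the past, while the coordinates
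of $\xi$ are signed sums of the past. Up to a polynomial factor, the sequence can
grow during these steps by no more than the largest entry of $G$. By
anti-concentration, it is very likely to grow by that much
(Section~\ref{sec-block}). The law of large numbers now confines the lower and
upper growth rates to a deterministic interval of length $O(d^{-1}\log d)$, and
we let $d\to\infty$. The case $d=1$ of the same estimate handles $X_n$ itself
(Section~\ref{sec-proof}).

Several ingredients have precedents. The triangular matrices come from
\cite{VT}, and the upper bound is the usual block argument for random matrix
products, as in \cite{FK}. Two ideas are taken from \cite[Section 2.3]{GZ}:
running the recursion for a while in order to gain anti-concentration, and
passing from the norm to $X_n$ by a small ball estimate and the Borel--Cantelli
lemma (an approach credited there to M.~Rudelson). Small ball bounds for lacunary
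coefficients are well known; see \cite{TV} and \cite[Lemma 7.2]{ANW}. What we add
is that the recursion produces its own lacunary terms, and that the resulting
bound reverses the block inequality.

\section{Proofs}

\subsection{Doubling times and a small ball estimate}\label{sec-small}

Call $n$ a \emph{doubling time} if $M_{n+2}\ge2M_n$.

\begin{lemma}\label{lem-double}
For every $n\ge0$, $\P(M_{n+2}\ge2M_n\mid\F_n)\ge1/8$.
\end{lemma}

\begin{proof}
For real numbers $x_j$, independent random signs $\sigma_j$ and a set $J$ of
indices,
\[
  \P\Big(\Big|\sum_j\sigma_jx_j\Big|\ge\sum_{j\in J}|x_j|\Big)\ge2^{-|J|},
\]
because one choice of $(\sigma_j)_{j\in J}$ aligns the terms in $J$ with the sum
of the others. Let $i$ be the first index with $|X_i|=M_n$. Taking $J=\{i\}$, we
get $|X_{n+1}|\ge M_n$ with probability at least $1/2$ given $\F_n$. Taking
$J=\{i,n+1\}$, we get $|X_{n+2}|\ge M_n+|X_{n+1}|$ with probability at least
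$1/4$ given $\F_{n+1}$. If both occur, then $M_{n+2}\ge2M_n$.
\end{proof}

For $m,k\ge0$, let $K_{m,k}$ be the number of doubling times among the $k$
integers $m,m+2,\ldots,m+2k-2$. It is $\F_{m+2k}$-measurable. Since
$1-\frac18\cdot\frac12=q$, Lemma~\ref{lem-double} and successive conditioning
give
\begin{equation}\label{eq-K}
  \E\big(2^{-K_{m,k}}\mid\F_m\big)\le q^k.
\end{equation}

\begin{lemma}\label{lem-small}
Let $p=m+2k$ and $\xi=\sum_{j=0}^p\sigma_jX_j$, where the $\sigma_j$ are
independent random signs, independent of $\F_p$. Then
\[
  \sup_{x\in\mathbb R}\P\big(|\xi-x|<M_m\mid\F_p\big)\le2^{-K_{m,k}}.
\]
\end{lemma}

\begin{proof}
Condition on $\F_p$. We may assume that $K=K_{m,k}\ge1$. Let $n_1<\cdots<n_K$ be
the doubling times counted by $K$, and put $y_r=M_{n_r+2}$. Then $y_1\ge2M_m$ and
$y_{r+1}\ge2y_r$. In particular, $y_r=|X_{j_r}|$ for distinct indices
$j_1,\ldots,j_K\le p$. By induction,
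\[
  y_r-(y_1+\cdots+y_{r-1})\ge y_1,\qquad 1\le r\le K.
\]
Looking at the last place where two choices of signs differ, we see that the
$2^K$ sums $\pm y_1\pm\cdots\pm y_K$ are at distance at least $2y_1\ge4M_m$ from
one another. Hence, whatever the other signs are, at most one of the $2^K$ values
of $(\sigma_{j_1},\ldots,\sigma_{j_K})$ gives $|\xi-x|<M_m$.
\end{proof}

\subsection{Growth over one block}\label{sec-block}

Fix $p\ge0$ and $d\ge1$. Let $T$ be the $d\times d$ lower triangular matrix with
$T_{aa}=1$ and $T_{ba}=-\eta_{p+b,p+a}$ for $a<b$, and let $G=T^{-1}$. Moving the
terms with index larger than $p$ to the left side of the recursion, we find
\begin{equation}\label{eq-block}
  X_{p+b}=\sum_{a=1}^dG_{ba}\,\xi_a\quad(1\le b\le d),
  \qquad\text{where}\quad \xi_a=\sum_{j=0}^p\eta_{p+a,j}X_j.
\end{equation}
The matrix $G$ is independent of $\F_p$. Given $\F_p$, the variables
$G,\xi_1,\ldots,\xi_d$ are independent, since they involve disjoint sets of new
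signs. Define
\[
  g_{p,d}=\max_{a,b}|G_{ba}|,\qquad h_d=\E\log g_{p,d}.
\]
The law of $g_{p,d}$ does not depend on $p$. From the diagonal down, each column
of $G$ is a copy of an initial segment of $X_0,X_1,\ldots$, so \eqref{eq-norms}
gives $0\le\log g_{p,d}\le d$.

\begin{lemma}\label{lem-block}
\textup{(a)} For all $p\ge0$ and $d\ge1$, \ $S_{p+d}\le2d^2g_{p,d}\,S_p$.

\noindent\textup{(b)} If $p=m+2k$ with $m,k\ge0$, then
\begin{equation}\label{eq-bad}
  \P\Big(\max_{1\le b\le d}|X_{p+b}|<g_{p,d}\,M_m\;\Big|\;\F_m\Big)\le q^k.
\end{equation}
\end{lemma}

\begin{proof}
(a) Since $|\xi_a|\le S_p$, \eqref{eq-block} gives
$S_{p+d}\le(1+d^2g_{p,d})S_p$, and $g_{p,d}\ge1$.

(b) Condition on $\F_p$ and $G$, and let $(b,a)$ be the lexicographically first
pair with $|G_{ba}|=g_{p,d}$. Condition also on the $\xi_{a'}$ with $a'\ne a$.
Then \eqref{eq-block} reads $X_{p+b}=G_{ba}(\xi_a-x)$ for a fixed number $x$, and
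$\xi_a$ still has its conditional law given $\F_p$. By Lemma~\ref{lem-small}, the
conditional probability that $|X_{p+b}|<g_{p,d}M_m$ is at most $2^{-K_{m,k}}$.
Now average, using \eqref{eq-K}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}\label{sec-proof}

\emph{Upper bound.} Fix $d\ge1$. By Lemma~\ref{lem-block}(a),
\[
  \log S_{rd}\le\sum_{i=0}^{r-1}\log(2d^2g_{id,d}),
\]
and the summands are bounded and i.i.d. The law of large numbers and the
monotonicity of $S_n$ give
\begin{equation}\label{eq-upper}
  \limsup_{n\to\infty}\frac1n\log S_n\le\frac{h_d+\log(2d^2)}{d}
  \le\frac{h_d}{d}+\delta_d\quad\text{a.s.},
\end{equation}
with $\delta_d$ as in \eqref{eq-rate}.

\medskip\noindent
\emph{Lower bound.} Let $k=\lceil16\log d\rceil$, so that $q^k\le e^{-k/16}\le1/d$,
and let $L=2k+d$. For $i\ge0$, let $B_i$ be the event in \eqref{eq-bad} with
$m=iL$, and put
\[
  D_i=\mathbf 1_{B_i^c}\,\log g_{iL+2k,d}\in[0,d].
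\]
Then $D_i$ is $\F_{(i+1)L}$-measurable, and
\[
  \log M_{(i+1)L}\ge\log M_{iL}+D_i,\qquad
  \E(D_i\mid\F_{iL})\ge h_d-dq^k\ge h_d-1.
\]
The first inequality holds on $B_i^c$ by definition, and on $B_i$ by
monotonicity. The second follows from Lemma~\ref{lem-block}(b), as $g_{iL+2k,d}$
is independent of $\F_{iL}$. The variables $D_i-\E(D_i\mid\F_{iL})$ are bounded
martingale differences, hence centered and uncorrelated. So the law of large
numbers, the monotonicity of $M_n$ and the bound $0\le h_d\le d$ give
\begin{equation}\label{eq-lower}
  \liminf_{n\to\infty}\frac1n\log M_n\ge\frac{h_d-1}{d+2k}
  \ge\frac{h_d}{d}-\frac{2k+1}{d}\ge\frac{h_d}{d}-\delta_d\quad\text{a.s.}
\end{equation}

\medskip\noindent
\emph{The second limit in \eqref{eq-main}.} Almost surely, \eqref{eq-upper} and
\eqref{eq-lower} hold for all $d$ at once. By \eqref{eq-norms}, their left sides
then both lie within $\delta_d$ of the deterministic number $h_d/d$, for every
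$d$. Since $\delta_d\to0$, the limit $\gamma=\lim_{d}h_d/d$ exists,
\eqref{eq-rate} holds, and
\[
  \lim_{n\to\infty}\frac1n\log M_n=\lim_{n\to\infty}\frac1n\log\|\hat X_n\|_2
  =\gamma\quad\text{a.s.}
\]

\medskip\noindent
\emph{Positivity.} By Lemma~\ref{lem-double},
$\E\log M_{2n}\ge\frac n8\log2$. In view of \eqref{eq-norms}, bounded convergence
gives $\gamma\ge\frac1{16}\log2>0$.

\medskip\noindent
\emph{The first limit in \eqref{eq-main}.} For $n\ge5$, apply
Lemma~\ref{lem-block}(b) with $d=1$, $p=n-1$, $k=\lfloor\sqrt n\rfloor$ and
$m=m_n:=n-1-2\lfloor\sqrt n\rfloor$. Since $g_{p,1}=1$, we get
\[
  \P\big(|X_n|<M_{m_n}\big)\le q^{\lfloor\sqrt n\rfloor},
\]
which is summable. By the Borel--Cantelli lemma, almost surely
$M_{m_n}\le|X_n|\le M_n$ for all large $n$. As $m_n/n\to1$, it follows that
$n^{-1}\log|X_n|\to\gamma$ a.s. \qed

\appendix
\section*{Appendix: $\gamma$ as a Lyapunov exponent}

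For $Y=(y_0,y_1,\ldots)\in\ell_1$, let
\[
  A_nY=\Big(\sum_{i\ge0}\epsilon_{n-1,i}\,y_i,\;y_0,\;y_1,\ldots\Big),
  \qquad \Pi_n=A_n\cdots A_1,
\]
so that $\hat X_n=\Pi_n\hat X_0$. The operators used in \cite{GZ} are the $A_n$,
acting on the space $H_{c,2}$ with norm $\|Y\|_{c,2}^2=\sum_ie^{ci}y_i^2$, for a
small $c>0$. We check that $n^{-1}\log\|\Pi_n\|\to\gamma$ a.s., for the operator
norm on $\ell_1$ and for the operator norm on $H_{c,2}$ with $0<c\le2\gamma$. In
both cases the lower bound follows from Theorem~\ref{thm-main} by taking
$Y=\hat X_0$.

For the upper bound, write $\Pi_nY=(x_n,\ldots,x_1,y_0,y_1,\ldots)$. The $x_j$
satisfy \eqref{eq-block} with the same matrix $G$, and with $\xi_a$ replaced by a
signed sum of the coordinates of $\Pi_pY$. As in Lemma~\ref{lem-block}(a),
\[
  \|\Pi_{p+d}Y\|_1\le2d^2g_{p,d}\,\|\Pi_pY\|_1\qquad\text{for all }Y\in\ell_1.
\]
Thus the argument for \eqref{eq-upper} applies to the nondecreasing sequence
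$\|\Pi_n\|_{\ell_1\to\ell_1}$, and letting $d\to\infty$ settles the case of
$\ell_1$. Next, $\|Y\|_1\le C_c\|Y\|_{c,2}$ by the Cauchy--Schwarz inequality.
Hence, for every $\theta>0$, there is an a.s.\ finite $C$, not depending on $Y$
or $j$, with $|x_j|\le Ce^{(\gamma+\theta)j}\|Y\|_{c,2}$. For $c\le2\gamma$ this
gives
\[
  \|\Pi_nY\|_{c,2}^2=\sum_{j=1}^ne^{c(n-j)}x_j^2+e^{cn}\|Y\|_{c,2}^2
  \le(C^2n+1)\,e^{2(\gamma+\theta)n}\|Y\|_{c,2}^2,
\]
and we let $\theta\to0$.

\end{document}
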